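# Closing the low confinement scale window of the relaxion with strongly interacting vector-fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the minimal non-QCD relaxion model, confinement scales as low as 10 MeV were found to be viable at the price of a percent-level tuning. We show that, under the same inflationary assumptions and with a thermally populated strong sector, the model fails for every confinement scale below about 7 GeV. This holds for any Yukawa couplings, phases and relaxion decay constant. At a confinement scale of 25 GeV, the maximal cutoff drops from about $10^3$ TeV to 13 TeV. The cause is a runaway of the relaxion after reheating, which friction from the strongly coupled plasma cannot prevent. If the strong sector is not assumed to thermalize, confinement scales below 1 GeV remain excluded for any reheating temperature above 10 GeV.

## 1 Introduction

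The relaxion mechanism [1] attributes the smallness of the electroweak scale to cosmological evolution. An axion-like field scans the Higgs mass during inflation and stops when a barrier that grows with the Higgs vacuum expectation value (vev) balances its slope. In the simplest realistic version, the barrier comes from vector-like fermions charged under a new group that confines at a scale $\Lambda$.

Beauchesne, Bertuzzo and Grilli di Cortona [2] studied this model for $10\ \text{MeV}\le\Lambda\le25$ GeV. They combined collider data with Big Bang Nucleosynthesis (BBN) bounds on thermally produced dark mesons, and found that a $\Lambda$ of a few tens of MeV is allowed but tuned at the percent level. Their bounds depend on the Yukawa couplings, and Ref. [3] satisfies them by taking these couplings very hierarchical. Later collider and lifetime studies of similar sectors [4–6] also depend on the portal couplings.

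A separate line of work concerns reheating, which can erase the barrier and set the relaxion in motion again [1, 7–10]. Banerjee, Kim and Perez [8] noticed that the selected minimum is very shallow and derived the condition for the relaxion to remain in it. Chatrchyan and Servant [9] extended this condition to minima reached by quantum diffusion and argued that violating it leads to a runaway. We take the shallow minimum and the trapping criterion from these two papers. In the minimal scenario, they treat the temperature at which the barrier returns as a free parameter and include only Hubble friction.

Here we turn this criterion into a lower bound on $\Lambda$. Three escape routes must be closed to do so: the plasma that erases the barrier also exerts a friction, which can far exceed Hubble friction; the relaxion could land in a later minimum; and the strong sector could stay cold. For the last one we use the shift of the Higgs vev in a medium, an effect applied to stars in Ref. [11]. We also find that the tuned region of Ref. [2] does not realize the mechanism.

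Section 2 reviews the model, and Sec. 3 derives the constraints from reheating. Tuning is reconsidered in Sec. 4, and the bounds are collected in Sec. 5.

## 2 Summary of the model

### 2.1 Relaxation during inflation

The new group is taken to be $SU(3)$. It acts on a vector-like electroweak doublet of mass $m_L\lesssim4\pi v$ and a singlet of mass $m_N$, which couple to the Higgs through the Yukawa couplings $y$ and $\tilde y$. The light fermion $n_1$ has the complex mass

$$m(h)=m_N+\mu\,\frac{h^2}{v^2},\qquad \mu=\frac{y\tilde y v^2}{2m_L},\tag{2.1}$$

where $v=246$ GeV. We write $m=m(v)$ and work in the regime of Ref. [2], namely $|m|<\Lambda<m_L$ and $10\ \text{MeV}\le\Lambda\le25$ GeV. With the relaxion rolling towards positive values, the potential is

$$U=\tfrac12(M^2-k\phi)h^2+\tfrac{\lambda}{4}h^4-F\phi-B(h)\cos\frac{\phi}{f_\phi},\qquad F=kM^2,\tag{2.2}$$

where $M$ is the cutoff. The barrier is normalized by naive dimensional analysis, as in Ref. [2]:

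$$B=\Sigma\,|m|\le\frac{\Lambda^4}{16\pi^2},\qquad \Sigma=\frac{\Lambda^3}{16\pi^2}.\tag{2.3}$$

The barrier does not disappear when $|m(h)|>\Lambda$. The theory then becomes pure Yang–Mills, whose topological susceptibility is nonzero [12, 13], and one-loop matching gives $B\propto\Lambda^4(|m(h)|/\Lambda)^{8/33}$. The barrier therefore grows with the mass in both limits. We assume that it also does so in between, as it does at large $N$ [12]. Since the relaxion must roll at $h=0$ and stop at $h=v$,

$$|m_N|\le|m|,\qquad |\mu|\le2|m|,\qquad s\equiv\frac{d\ln B}{d\ln h^2}=\operatorname{Re}\frac{\mu}{m}\le2.\tag{2.4}$$

We impose the inflationary conditions used in Refs. [2, 14]. Let $H_I$ be the Hubble rate during inflation, $N_e$ the number of e-folds and $M_P=2.4\times10^{18}$ GeV. The inflaton must dominate the energy, classical rolling must dominate diffusion, the motion must be overdamped, and the range $M^2/k$ must be scanned:

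$$3H_I^2M_P^2\ge M^4,\qquad H_I^3\le F,\qquad H_I\ge\omega\equiv\sqrt{F/f_\phi},\qquad N_e\ge\frac{3H_I^2M^4}{F^2}.\tag{2.5}$$

The first and last conditions give

$$F\ge F_{\min}=\frac{M^4}{M_P\sqrt{N_e}}.\tag{2.6}$$

We require $f_\phi\ge M\ge3$ TeV and, unless stated otherwise, $N_e\le10^{26}$. These choices reproduce the lower limit $\Lambda\sim10$ MeV of Ref. [2], and give $F\ge3.3\times10^{-18}\ \text{GeV}^3$.

### 2.2 Depth of the minimum

Define $x=\phi/f_\phi-\pi/2$ and $b=B/(Ff_\phi)$. The net force on the relaxion is $F(1-b\cos x)$. For $b>1$ there is a minimum at $x=-\delta$ and a maximum at $x=\delta$, where $\cos\delta=1/b$. For small $\delta$, their energies differ by $\frac23B\delta^3$ [8, 9].

Over one period, $\ln h^2$ increases by $4\pi kf_\phi/m_h^2$. Using $b\simeq1+\delta^2/2$, $kf_\phi\simeq B/M^2$ and $s\le2$, successive minima differ in $\delta^2$ by at most

$$\delta_1^2=\frac{16\pi B}{M^2m_h^2}<10^{-6}.\tag{2.7}$$

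Diffusion can carry the relaxion past the first minima. The escape probability per e-fold is below $\exp(-16\pi^2B\delta^3/9H_I^4)$ [9, 15], so this process ends once the exponent reaches $\ln N_e$. The minimum selected by inflation thus satisfies

$$\delta^2\le\delta_1^2+\delta_q^2,\qquad \delta_q^3=\frac{9\ln N_e}{16\pi^2}\frac{H_I^4}{B}\le3.4\,\frac{F^{4/3}}{B}.\tag{2.8}$$

With $F\le B/M$ and Eq. (2.3), this gives $\delta\lesssim0.1$ and $b<1.006$.

## 3 Constraints from reheating

We assume a standard thermal history. The Universe reheats to $T_{RH}<M$ and remains radiation dominated until the barrier returns. Its pressure is non-negative from the end of inflation until the recent era of dark energy. We call the mechanism successful if the relaxion ends in a minimum with negligible vacuum energy and with a vev within 10% of the one selected by inflation. By Eq. (2.4), such a change raises $|m|$ by at most 42%, so $b\le1.43$ throughout.

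Let $T_d$ be the temperature of the strong sector. We assume that thermal effects only lower the barrier, and that they lower it by at least a factor of three for

$$T_d\ge T_*\equiv\Lambda/3.\tag{3.1}$$

In QCD units, where $\Lambda=4\pi f_\pi$, this is $T_*\simeq390$ MeV. Lattice results show a much stronger suppression at that temperature, both with physical quarks and in the pure gauge theory [16]. Above $T_*$ we then have $b<1/2$, and the net force exceeds $F/2$ everywhere.

### 3.1 Thermalization of the strong sector

The doublets connect the two sectors through gauge interactions alone. For each of the three colors they annihilate like Higgsinos, with $\langle\sigma v\rangle\simeq2.6\times10^{-3}/m_L^2$ [17] and $n=8(m_LT/2\pi)^{3/2}e^{-m_L/T}$. Each pair created deposits an energy of about $m_L$ or more in the strong sector, by decaying or by annihilating to dark gluons. The injected power is $Q\simeq\frac32\langle\sigma v\rangle n^2m_L$. Comparing it with the equilibrium energy density $\rho_d$ of the 26.5 light degrees of freedom gives

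$$\frac{Q}{H\rho_d}\simeq3\times10^{-5}\,\frac{M_P}{m_L}\left(\frac{m_L}{T}\right)^3e^{-2m_L/T}.\tag{3.2}$$

This exceeds $10^4$ at $T=m_L/10$. Until Sec. 3.5 we take $T_{RH}\ge\max(m_L/10,\Lambda)$, so that the strong sector thermalizes. The BBN bound of Ref. [2] also presupposes a thermal population.

Let $t_*$, $H_*$ and $\rho_*$ be the time, Hubble rate and total energy density at $T_d=T_*$. If the sectors decouple, entropy conservation gives $g_{SM}T^3\le106.75\,T_d^3$, with $g_{SM}\ge10.75$. The Standard Model then contributes at most 230 effective degrees of freedom, and

$$\rho_*\le\frac{\pi^2}{30}\,260\,T_*^4=1.06\,\Lambda^4.\tag{3.3}$$

### 3.2 Friction from the plasma

The relaxion obeys

$$\ddot\phi+(3H+\Upsilon)\dot\phi=F(1-b\cos x).\tag{3.4}$$

The force transmitted by the Higgs is $k\langle h^2\rangle/2$, which is small compared with $F$. The friction $\Upsilon$ therefore comes from the sphalerons of the new group [18]. It vanishes for $m=0$, where the relaxion can be rotated away. In terms of the sphaleron rate and the chirality-flipping rate $\Gamma_{ch}\sim3\alpha_d|m|^2/T_d$, it reads [19]

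$$\Upsilon\simeq\frac{\Gamma_{sph}}{2T_df_\phi^2}\,\frac{\Gamma_{ch}}{\Gamma_{ch}+2\Gamma_{sph}/T_d^3}\le\kappa\,\frac{|m|^2T_d}{f_\phi^2}.\tag{3.5}$$

At weak coupling $\kappa\sim\alpha_d$, the coupling of the new group. We allow any $\kappa\le100$, and use Eq. (3.5) only at or below the electroweak scale. For small $f_\phi$, this friction can exceed $H$ by many orders of magnitude. Substituting $|m|\le1.43Ff_\phi/\Sigma$ gives, for $T_d\le\Lambda$,

$$\Upsilon\le\bar\Upsilon\equiv5.1\times10^4\,\kappa\,F^2/\Lambda^5.\tag{3.6}$$

Both $m$ and $f_\phi$ have dropped out.

Consider the interval from $t_1=t_*/8$ to $t_*$. In it, $T_*\le T_d\le\Lambda$ and $H=1/2t$. The force has been positive since reheating, so $\dot\phi(t_1)\ge0$, and Eq. (3.4) gives

$$\dot\phi(t)\ge\frac F2\int_{t_1}^tdt'\left(\frac{t'}{t}\right)^{3/2}e^{-\bar\Upsilon(t-t')}\ge\frac{F}{5(1+z)}\left(t-\frac{t_1^{5/2}}{t^{3/2}}\right),\qquad z\equiv\frac{\bar\Upsilon}{2H_*}.\tag{3.7}$$

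Both factors in the integrand increase with $t'$, so the average of their product is at least the product of their averages. The second inequality follows from this and from $(1-e^{-a})/a\ge1/(1+a)$. One more integration gives the displacement

$$\Delta\phi\ge\frac{F}{43H_*^2(1+z)}.\tag{3.8}$$

Because the final vacuum energy vanishes, the potential energy $F\Delta\phi$ was part of the total energy at $t_1$. Hence $F\Delta\phi\le64\rho_*$, or $F^2\le2752\,\rho_*H_*^2(1+z)$. Inserting this and Eq. (3.3) in Eq. (3.6) yields

$$\frac{z}{1+z}\le4.5\times10^7\,\kappa\,\frac{\Lambda}{M_P}<5\times10^{-10}\,\kappa.\tag{3.9}$$

Plasma friction is thus negligible in every successful history. Wherever it would dominate, the relaxion would release far more energy than the Universe contains.

We can now set $z=0$. Equation (3.7) and $\dot\phi^2(t_*)/2\le\rho_*$ give

$$F\le8.2\,\rho_*/M_P.\tag{3.10}$$

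Together with Eqs. (2.6) and (3.3), this already implies

$$M\lesssim3\times10^3\,\Lambda,\qquad\text{and so}\qquad\Lambda\gtrsim1\ \text{GeV}.\tag{3.11}$$

Equation (3.10) has two further consequences. Since $B\ge Ff_\phi$, Eq. (2.8) gives $\delta_q^3\le3.4\,F^{1/3}/M$, and hence $\delta<0.01$. Since $\omega\ge F/\sqrt B$, Eq. (3.6) gives $\bar\Upsilon/\omega\le4\times10^4\,\kappa\Lambda/M_P$.

### 3.3 Runaway

We next show that a relaxion which leaves its minimum cannot stop in a later one. In units where $\omega=1$, and with $u=\dot x$,

$$\dot u=\mathcal F-\eta u,\qquad \mathcal F=1-b\cos x,\qquad\eta=3H+\Upsilon.\tag{3.12}$$

The barrier $b$ may vary arbitrarily in time between zero and its vacuum value.

The distance already travelled limits the Hubble rate. Non-negative pressure means that $q\equiv d(H^{-1})/dt\ge3/2$. For $u>0$,

$$\frac{d(uH)}{dt}\le H\left[\mathcal F_{\max}-(3+q)\,uH\right].$$

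The field starts at rest, so $u\le2\mathcal F_{\max}/9H$. Using $\int dt/H\le1/3H^2$, we obtain

$$x\le\frac{2\mathcal F_{\max}}{27H^2},\qquad\text{or}\qquad3H\le\sqrt{\frac{2\mathcal F_{\max}}{3x}}.\tag{3.13}$$

Suppose the relaxion ends in the minimum near $x=2\pi n$, with $n\ge1$ and half-width $\delta_n$. It must first cross the interval $I=[2\pi n-3\pi/2,\ 2\pi n-\pi/2]$, on which $\mathcal F\ge1$.

It enters $I$ after $t_1$. Otherwise it would move by less than $2\pi$ after $t_1$, and Eq. (3.8) would give $1/H^2(t_1)\le86\pi/64$. With $\mathcal F_{\max}\le2.43$, Eq. (3.13) would then give $x(t_1)<0.8<\pi/2$, a contradiction. Equation (3.6) therefore applies from the entry onward, and in particular $\Upsilon<0.005$.

Consider first $\delta_n\le0.05$, for which $\mathcal F_{\max}\le2.002$. On $I$ we have $x\ge\pi/2$, so $\eta\le0.93$ and $du/dx\ge1/u-0.93$. The velocity reaches $u=1$ within a distance

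$$\int_0^1\frac{u\,du}{1-0.93u}=2.0<\pi,$$

and stays above 1 on the rest of $I$. Beyond $I$ we have $x\ge3\pi/2$, so $\eta\le0.54$. Up to the next maximum, friction reduces $u$ by at most $0.54(\pi/2+0.05)<0.88$. The backward force is at most $0.0013$ and acts over a width of at most $0.1$, which costs less than $0.002$. The relaxion passes the maximum with $u>0.1$.

Consider now $\delta_n>0.05$. By Eq. (2.7) this requires $n>2000$, so $\eta<0.02$. The same integral now shows that $u\ge2$ at the end of $I$. The maximum is less than $2.4$ away and $\mathcal F\ge-0.43$. From the value 2, the kinetic energy $u^2/2$ can fall by at most $2.4\,(0.43+0.04)<1.2$, so the relaxion passes again.

Success therefore requires the relaxion to stay in its original minimum.

This argument treats the field as homogeneous, as in Refs. [8, 9]. An estimate indicates that fragmentation does not change the conclusion. It amplifies the energy of a mode by $\exp(\pi B^2/2f_\phi\dot\phi^2|\ddot\phi+H\dot\phi|)$ [20]. Here the exponent is of order $1/u^2$ and decreases as the field accelerates, whereas back-reaction requires it to reach $\ln(f_\phi^4/B)\gtrsim50$. Equation (3.11) does not rely on this estimate, since it uses only the motion before the barrier returns.

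### 3.4 Bound on the cutoff

Staying in the original minimum requires $\Delta\phi\le2\delta f_\phi$. With Eqs. (3.8) and (2.8), this becomes

$$F^2\le86\,BH_*^2\sqrt{\delta_1^2+\delta_q^2}.\tag{3.14}$$

The inequality is easiest to satisfy at the largest $B$. Because the bound on $\delta_q$ grows only as $F^{4/9}$, it is also easiest to satisfy at the smallest $F$. It is thus enough to test it at $B=\Lambda^4/16\pi^2$ and $F=F_{\min}$. On the resulting boundary $\delta_q/\delta_1\sim10^{-4}$, so $\delta_q$ can be dropped. Using $H_*^2=\rho_*/3M_P^2$, we find

$$M^9\le204\,N_e\,\frac{B^{3/2}\rho_*}{m_h}\le0.11\,N_e\,\frac{\Lambda^{10}}{m_h}.\tag{3.15}$$

The Planck mass, the decay constant and the Yukawa couplings are all absent. Numerically,

$$\boxed{\;\Lambda\gtrsim6.8\ \text{GeV}\left(\frac{M}{3\ \text{TeV}}\right)^{9/10}\left(\frac{10^{26}}{N_e}\right)^{1/10}.\;}\tag{3.16}$$

### 3.5 Strong sector out of equilibrium

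We now assume only $T_{RH}\ge10$ GeV, and allow the inflaton to reheat the Standard Model alone. We show that $\Lambda\le1$ GeV still fails. In this subsection we take real parameters and impose the naturalness condition $|m_N|\le|\mu|$ of Ref. [2]. It implies $|\mu|\ge|m|/2$ and $s\ge1/2$.

The coupling that makes the barrier depend on the Higgs also induces the decay

$$\Gamma(h\to n_1\bar n_1)=\frac{3m_h}{8\pi}\left(\frac{2\mu}{v}\right)^2\ge\frac{3m_h|m|^2}{8\pi v^2}.\tag{3.17}$$

This injects a power $\Gamma m_hn_h$ into the strong sector. Between $T=10$ GeV and $T=9$ GeV, the redshifted contribution per unit $\ln T$ is smallest at 9 GeV. There $n_h=2.5\times10^{-3}\ \text{GeV}^3$ and $H\le1.2\times10^{-16}$ GeV. Unless the sectors have already equilibrated,

$$\rho_d\big|_{T=9\,\text{GeV}}\ge\ln\frac{10}{9}\;\frac{\Gamma m_hn_h}{H}\gtrsim7\times10^{10}\,|m|^2\ \text{GeV}^2.\tag{3.18}$$

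We distinguish two cases according to the value of $T_d$ at that moment.

#### 3.5.1 Hot strong sector

If $T_d\ge1$ GeV, the barrier has melted. Sections 3.2 to 3.4 then apply with the right-hand side of Eq. (3.3) multiplied by $9^4$. Equation (3.9) becomes $z\lesssim10^{-5}\kappa$, so friction remains negligible. Earlier motion inside the well can at most replace $2\delta$ by $3\delta$. The bound on $M$ weakens by a factor $(1.5\times9^4)^{1/9}=2.8$. This gives $M\lesssim1$ TeV, so the case is excluded.

#### 3.5.2 Cold strong sector

If $T_d<1$ GeV, then $\rho_d<8.7\ \text{GeV}^4$. Equation (3.18) forces

$$|m|\lesssim1.1\times10^{-5}\ \text{GeV},\qquad B\lesssim7.1\times10^{-8}\ \text{GeV}^4.\tag{3.19}$$

Such a small barrier implies a very shallow minimum. The last condition in Eq. (2.5) and $F\le B/M$ give $H_I^2\le N_eB^2/3M^6$. Since $\delta_1<10^{-8}$ is negligible, Eq. (2.8) gives

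$$\delta\lesssim0.72\,N_e^{2/3}B/M^4<1.4\times10^{-4}.\tag{3.20}$$

The Standard Model plasma is enough to remove this minimum. Its free energy has the slope $\Theta/v$ in the Higgs direction, where $\Theta\simeq\sum_fm_f\langle\bar ff\rangle_T$. The vev shifts by $-\Theta/(vm_h^2)$, and the barrier is reduced by the fraction

$$\epsilon=\frac{2s\,\Theta}{m_h^2v^2},\qquad\Theta\simeq\sum_f\frac{2N_c^fm_f^3T}{\pi^2}\sum_{j\ge1}\frac{(-1)^{j+1}}{j}K_1\!\left(\frac{jm_f}{T}\right).\tag{3.21}$$

At $T=3.5$ GeV the bottom quark alone, with a running mass of 3.3 GeV, gives $\Theta\simeq45\ \text{GeV}^4$. Hence $\epsilon\ge\epsilon_0=4\times10^{-8}>\delta^2$ at this and all higher temperatures. The net force is then at least $F(\epsilon-\delta^2/2)\ge F\epsilon_0/2$.

Equation (3.8) therefore applies between 10 GeV and 3.5 GeV, with an extra factor $\epsilon_0$. Using Eq. (3.5) for the friction,

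$$\frac{1}{\Delta x}\le\frac{43}{\epsilon_0}\left(\frac{BH^2}{F^2}+\frac{\kappa|m|\,(10\ \text{GeV})\,H}{2\Sigma}\right),\tag{3.22}$$

where $H\le1.8\times10^{-17}$ GeV is evaluated at 3.5 GeV. The two terms in parentheses are below $2.2\times10^{-6}$ and $2\times10^{-13}\kappa$. It follows that $\Delta x>4\times10^{-4}>2\delta$, and the relaxion leaves its minimum.

A cold strong sector requires $T_{RH}<m_L/10$. At all times we then have

$$\Upsilon/\omega\le4\pi\kappa\,(T/f_\phi)(|m|/\Lambda)^{3/2}<0.005.$$

The argument of Sec. 3.3 applies, and the relaxion runs away. This case is also excluded.

## 4 Tuning

The tuning found in Ref. [2] arises when BBN pushes $|\mu|$ above $\Lambda$, so that $\mu$ must cancel against $m_N$. That reference takes the barrier to be absent while $|m(h)|>\Lambda$. It then measures the tuning by the fraction of phases, $\Lambda/\pi|\mu|$, for which $m(h)$ passes close to the origin.

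As explained in Sec. 2.1, the barrier is larger at $|m(h)|\gg\Lambda$ than near the origin. A relaxion that rolls over it at $h=0$ cannot be stopped where the cancellation occurs. Equation (2.4) gives $|\mu|<2\Lambda$, so every point where this measure is below $1/2\pi\simeq16\%$ fails, whatever the phases.

This gives a bound that does not depend on $N_e$ or on Sec. 3. For the benchmark $y=2\tilde y$ of Ref. [2], we have $|y|^2-|\tilde y|^2<6m_L\Lambda/v^2$. Their estimate for the width of the lightest meson $\tilde\eta$ becomes

$$\Gamma_{\tilde\eta}\sim\frac{(|y|^2-|\tilde y|^2)^2g^2m_e^2\Lambda^3}{(4\pi)^3m_L^4}<\frac{36\,g^2m_e^2\Lambda^5}{(4\pi)^3m_L^2v^4},\tag{4.1}$$

and the Higgs-mediated width is negligible. With their collider limit $m_L>430$ GeV, the lifetime exceeds their BBN limit of $10^4$ s for $\Lambda\lesssim0.1$ GeV. This statement inherits their approximations, including the neglect of conversion to heavier mesons [6].

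Equation (3.16) can be evaded by a longer inflation, at the cost of

$$N_e\gtrsim10^{26}\left(\frac{6.8\ \text{GeV}}{\Lambda}\right)^{10}\left(\frac{M}{3\ \text{TeV}}\right)^9.\tag{4.2}$$

For $M=3$ TeV, restoring $\delta_q$ changes this by less than 10% down to $\Lambda=10$ MeV.

## 5 Summary of the constraints

Table 1 compares our results with those of Ref. [2] at its four benchmarks. The second column is the cutoff formula of that reference, $M\lesssim10^8\ \text{GeV}\,(B^{1/4}/\text{TeV})^{4/5}$, evaluated at the largest barrier allowed by Eq. (2.3).

| $\Lambda$ | Maximal $M$, Ref. [2] | Maximal $M$, Eq. (3.15) | $N_e$ needed for $M=3$ TeV |
|---|---|---|---|
| 10 MeV | 3.6 TeV | excluded | $2\times10^{54}$ |
| 300 MeV | 55 TeV | excluded | $4\times10^{39}$ |
| 10 GeV | 900 TeV | 4.6 TeV | $2\times10^{24}$ |
| 25 GeV | 1900 TeV | 13 TeV | $2\times10^{20}$ |

**Table 1.** Bounds for a thermalized strong sector. The maximal cutoffs assume $N_e\le10^{26}$.

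The coefficient in Eq. (3.16) depends on uncertain inputs, but only through small powers. If the slope is written as $F=c\,kM^2$, the lower bound on $\Lambda$ scales as

$$c^{1/4}\left(\frac{3T_*}{\Lambda}\right)^{-2/5}\left(\frac{16\pi^2\Sigma}{\Lambda^3}\right)^{-3/20}.\tag{5.1}$$

Tripling $T_*$ lowers it to 4.4 GeV, and a tenfold larger $\Sigma$ lowers it to 4.8 GeV. Even a loop-suppressed slope, $c=1/16\pi^2$, leaves $\Lambda\gtrsim1.9$ GeV.

## 6 Conclusions

We have reexamined the minimal non-QCD relaxion model at low confinement scale. Once the strong sector is hot, its friction cannot hold the relaxion, and no later minimum can catch it. Together with the usual limit on the length of inflation, this raises the lower bound on $\Lambda$ from about 10 MeV to about 7 GeV. No choice of Yukawa couplings or phases avoids the bound.

Keeping the strong sector cold offers little room. A large barrier implies a Higgs coupling that heats the sector, while a small barrier implies a minimum that the Standard Model plasma removes. Confinement scales below 1 GeV are therefore excluded whenever $T_{RH}\ge10$ GeV.

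The reheating bounds do not cover lower reheating temperatures, a second period of inflation, or additional sources of friction such as a dark photon [7, 8]. Within the minimal model and a standard hot cosmology, searches should concentrate on confinement scales between several GeV and the electroweak scale.

## References

[1] P. W. Graham, D. E. Kaplan and S. Rajendran, *Cosmological relaxation of the electroweak scale*, arXiv:1504.07551.

[2] H. Beauchesne, E. Bertuzzo and G. Grilli di Cortona, *Constraints on the relaxion mechanism with strongly interacting vector-fermions*, arXiv:1705.06325.

[3] N. Fonseca, B. von Harling, L. de Lima and C. S. Machado, *A warped relaxion*, arXiv:1712.07635.

[4] H.-C. Cheng, L. Li, E. Salvioni and C. B. Verhaaren, *Light hidden mesons through the Z portal*, arXiv:1906.02198; H.-C. Cheng, L. Li and E. Salvioni, *A theory of dark pions*, arXiv:2110.10691.

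[5] G. T. Fleming, G. D. Kribs, E. T. Neil, D. Schaich and P. M. Vranas, *Hyper stealth dark matter and long-lived particles*, arXiv:2412.14540.

[6] L. Li and Y. Tsai, *Detector-size upper bounds on dark hadron lifetime from cosmology*, arXiv:1901.09936.

[7] K. Choi, H. Kim and T. Sekiguchi, *Dynamics of the cosmological relaxation after reheating*, arXiv:1611.08569.

[8] A. Banerjee, H. Kim and G. Perez, *Coherent relaxion dark matter*, arXiv:1810.01889.

[9] A. Chatrchyan and G. Servant, *Relaxion dark matter from stochastic misalignment*, arXiv:2211.15694.

[10] D. Barducci, E. Bertuzzo and M. A. Tupia, *Gravitational tests of electroweak relaxation*, arXiv:2011.05795.

[11] R. Balkin, J. Serra, K. Springmann, S. Stelzl and A. Weiler, *Runaway relaxion from finite density*, arXiv:2106.11320.

[12] E. Witten, *Large N chiral dynamics*, Annals Phys. 128 (1980) 363; P. Di Vecchia and G. Veneziano, *Chiral dynamics in the large N limit*, Nucl. Phys. B171 (1980) 253.

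[13] L. Del Debbio, L. Giusti and C. Pica, *Topological susceptibility in the SU(3) gauge theory*, hep-th/0407052.

[14] K. Choi and S. H. Im, *Constraints on relaxion windows*, arXiv:1610.00680.

[15] S. W. Hawking and I. G. Moss, *Supercooled phase transitions in the very early universe*, Phys. Lett. B110 (1982) 35.

[16] S. Borsanyi et al., *Calculation of the axion mass based on high-temperature lattice quantum chromodynamics*, arXiv:1606.07494; *Axion cosmology, lattice QCD and the dilute instanton gas*, arXiv:1508.06917.

[17] N. Arkani-Hamed, A. Delgado and G. F. Giudice, *The well-tempered neutralino*, hep-ph/0601041.

[18] L. McLerran, E. Mottola and M. Shaposhnikov, *Sphalerons and axion dynamics in high-temperature QCD*, Phys. Rev. D43 (1991) 2027.

[19] K. V. Berghaus, P. W. Graham, D. E. Kaplan, G. D. Moore and S. Rajendran, *Dark energy radiation*, arXiv:2012.10549.

[20] N. Fonseca, E. Morgante, R. Sato and G. Servant, *Axion fragmentation*, arXiv:1911.08472.
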